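\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Minkowski measurability and non-resonant rotations]{Minkowski measurability of self-similar sets with a non-resonant rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Lapidus predicts that lattice self-similar sets are not Minkowski measurable. We prove it in every dimension $d\ge2$, and for every contraction ratio, for the totally disconnected attractors of homogeneous systems $x\mapsto\rho Ux+b_i$ with the open set condition, provided the rotation $U$ is non-resonant and Diophantine. These assumptions hold for almost every rotation, and the second one holds whenever $U$ has algebraic eigenvalues. Total disconnectedness can be weakened to the existence of one bottleneck. We also find the order of smoothness of the periodic function describing the parallel volume: it is $k$ times continuously differentiable if and only if $k<(d+1)/2$.
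\end{abstract}
\maketitle

\section{Introduction}

For a nonempty compact set $A\subset\R^d$, let $d_A$ be the distance function, $A_r:=\{d_A\le r\}$ the parallel set and $V_A(r)$ its volume. The set $A$ is \emph{Minkowski measurable} if, for some $s\in[0,d]$, the function $r^{s-d}V_A(r)$ has a positive and finite limit as $r\to0$. It is \emph{S-measurable} if $r^{s+1-d}\Ha^{d-1}(\partial A_r)$ has such a limit for some $s<d$. Rataj and Winter \cite[Theorem 2.4]{RW} proved that the two properties are equivalent for $s<d$. On the line, Minkowski measurability governs the second term of the eigenvalue counting function \cite{LP}.

The principal test case for this notion is the attractor $F=\bigcup_iS_iF$ of contracting similarities $S_1,\dots,S_N$, $N\ge2$. The \emph{open set condition} (OSC) requires a nonempty bounded open set $O$, called \emph{feasible}, whose images $S_iO$ are pairwise disjoint subsets of $O$. The system is \emph{strongly separated} if the sets $S_iF$ are pairwise disjoint, and \emph{lattice} if all its ratios are integer powers of one number. Write $D$ for the dimension of $F$. Lapidus \cite[Conjecture 3]{Lap} conjectured that, for $d-1<D<d$, the set $F$ is Minkowski measurable exactly in the non-lattice case. In \cite{KPW} the conjecture is extended to all non-integer $D$. The general results in the literature are as follows.

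\begin{Theorem}\label{known}\cite{Lap,Fal,Gat,KPW,KW}
Assume the OSC.
\begin{enumerate}
\item[(i)] If the system is non-lattice, then $F$ is Minkowski measurable.
\item[(ii)] If it is lattice, $d=1$ and $D<1$, then $F$ is not Minkowski measurable.
\item[(iii)] Let it be lattice with $D\notin\mathbb Z$. Suppose there is a feasible set $O$ which meets $F$, satisfies the projection condition of \cite{KPW}, and for which the volume of $F_r\cap(O\setminus\bigcup_iS_iO)$ is piecewise polynomial in $r$. Then $F$ is not Minkowski measurable.
\end{enumerate}
\end{Theorem}

The hypothesis in (iii) is very restrictive. Freiberg and Lippold \cite{FL1,FL2} recently dispensed with it for certain planar Cantor dusts, by showing that the parallel area is not twice differentiable at the radius where a hole closes. We know of no published result for $d\ge3$ that avoids such a hypothesis.

In this paper we treat, in any dimension $d\ge2$, the \emph{homogeneous} systems
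\begin{equation}\label{ifs}
S_i(x)=\rho Ux+b_i,\qquad i=1,\dots,N,
\end{equation}
where $0<\rho<1$ and $U$ is orthogonal. All of them are lattice. We call \eqref{ifs} \emph{non-resonant} if the eigenvalues $\lambda_1,\dots,\lambda_d$ of $U$ and the vectors $b_i$ satisfy:
\begin{enumerate}
\item[(R1)] no quotient $\lambda_a/\lambda_{a'}$ with $a\ne a'$ is a root of unity;
\item[(R2)] no difference $b_i-b_j$ with $i\ne j$ lies in a proper $U$-invariant subspace.
\end{enumerate}
Our main result, Theorem~\ref{main}, says that \emph{a totally disconnected attractor of a non-resonant system with the OSC is not Minkowski measurable}, under a weak Diophantine condition on $U$. That condition is automatic if the eigenvalues are algebraic. For given distinct vectors $b_i$, almost every $U\in SO(d)$ is both non-resonant and Diophantine. There is no restriction on $\rho$, $N$ or $D$, so the original range $d-1<D<d$ is included. In place of total disconnectedness it suffices that $F$ has one bottleneck, as defined in Section~\ref{sec:limit}. The conjecture as a whole is not settled here: we do not treat non-homogeneous systems, resonant systems, or sets without a bottleneck.

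As in \cite{KW,FL2}, the oscillation of the parallel volume is detected through a lack of smoothness. For $d\ge4$, however, two derivatives are not enough. Theorem~\ref{smooth} shows that the relevant periodic function is of class $C^k$ precisely for $k<(d+1)/2$. A bottleneck produces a singularity of order $(d+1)/2$, and the difficulty is to show that the infinitely many other singularities cannot cancel it.

The periodic function and bottlenecks are introduced in Section~\ref{sec:limit}. In Section~\ref{sec:poly} we prove an estimate for polyhedra which depends only on the number of their facets. In Section~\ref{sec:rot} we show that a non-resonant rotation leaves very few points of $F$ visible from a fixed distance. These facts are combined in Section~\ref{sec:main}, where an average over scales removes the nearly degenerate configurations.

\section{The periodic limit and bottlenecks}\label{sec:limit}

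From now on $d\ge2$ and \eqref{ifs} satisfies the OSC. Then the $b_i$ are distinct and $N\rho^D=1$. Put $\Lambda:=\rho U$. After a translation of $F$, which does not change the differences $b_i-b_j$, we may assume $b_1=0$. The points of $F$ are the sums $\sum_{k\ge0}\Lambda^kb_{i_k}$, and we call the $i_k$ their \emph{digits}. The finite sets
$$
F^{(L)}:=\Big\{\sum_{k<L}\Lambda^kb_{i_k}:\ i_k\in\{1,\dots,N\}\Big\}
$$
increase with $L$, lie in $F$, and are $C\rho^L$-dense in $F$. The letters $C,c$ denote positive constants which may change from line to line.

Let $T_n$ be the set of the $N^n$ points $\Lambda^{-n}S_{i_1}\circ\dots\circ S_{i_n}(0)$. Then
$$
X_n:=\Lambda^{-n}F=\bigcup_{a\in T_n}(F+a).
$$
For a feasible set $O$, the sets $O+a$, $a\in T_n$, are pairwise disjoint, and $F\subset\overline O$. Hence
\begin{equation}\label{copy}
X_n\cap(O+a)=(F\cap O)+a\qquad(a\in T_n).
\end{equation}
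Moreover, the points of $T_n$ are separated uniformly in $n$. So a ball of given radius meets a bounded number of the translates $F+a$, with a bound independent of $n$. We refer to this as \emph{bounded overlap}.

\begin{Proposition}\label{limit}
For $r>0$, the sequence $N^{-n}V_{X_n}(r)=\rho^{n(D-d)}V_F(\rho^nr)$ decreases to a limit $G(r)$, and $r^{D-d}G(r)$ is invariant under $r\mapsto\rho r$. If $F$ is Minkowski measurable, then $G$ is a constant multiple of a power of $r$.
\end{Proposition}
\begin{proof}
The set $X_{n+1}$ is a union of $N$ translates of $X_n$, which gives the monotonicity. The invariance follows from the second expression for the sequence. If $V_F(r)\sim Mr^{d-s}$, then the $n$th term is asymptotic to $M\rho^{n(D-s)}r^{d-s}$. Since the limit is finite, it equals $0$ or $Mr^{d-s}$ for all $r$.
\end{proof}

A \emph{bottleneck} of $F$ is a pair of distinct points $p_0,q_0\in F$ such that
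\begin{enumerate}
\item[(B1)] the closed ball with diameter $[p_0,q_0]$ lies in some feasible set $O$ and meets $F$ only in $p_0$ and $q_0$;
\item[(B2)] $|p-q|\ge|p_0-q_0|$ for all $p,q\in F$ sufficiently close to $p_0,q_0$, respectively.
\end{enumerate}
This is a local property, which does not require $F$ to be disconnected.

\begin{Proposition}\label{totdisc}
If $F$ is totally disconnected, then it has a bottleneck. In particular, this is so for strongly separated systems.
\end{Proposition}
\begin{proof}
By Schief's theorem \cite{Schief}, some feasible set $O$ contains a point $z\in F$. Choose $\eta>0$ with $B(z,3\eta)\subset O$. As $F$ has no isolated points, there is $z'\in F$ with $0<|z-z'|<\eta$. Let $W\subset F\cap B(z,\eta)$ be open and closed in $F$, with $z\in W$ and $z'\notin W$. Take a closest pair $p_0\in W$, $q_0\in F\setminus W$. Then (B2) holds and $|p_0-q_0|<\eta$, so the ball in (B1) lies in $O$. Any other point of this ball is at distance less than $|p_0-q_0|$ from both $p_0$ and $q_0$. It can therefore belong neither to $W$ nor to $F\setminus W$.
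\end{proof}

\section{Balls and polyhedra}\label{sec:poly}

Let $\sT_j$ be the space of all $\psi\in C_c^\infty(-1,1)$ with $\int s^i\psi(s)\,ds=0$ for $0\le i<j$. For a polyhedron $P\subset\R^k$, $t\in\R$ and $h>0$, set
$$
J_P(\psi;t,h):=\int_P\psi\Big(\frac{|y|^2-t}{h}\Big)dy .
$$
The next estimate follows from the familiar reduction of an integral over a polyhedron to its facets. Its point is that the constant does not depend on the shape or position of $P$.

\begin{Proposition}\label{poly}
Let $k\ge1$ and $\psi\in\sT_{k^2}$. There is a constant $C$ with the following property. If $P\subset\R^k$ is an intersection of at most $M$ closed half-spaces, $M\ge1$, then
\begin{align}
|J_P(\psi;t,h)|&\le CM^kh^{k/2}&&\text{for all }t,\label{p1}\\
|J_P(\psi;t,h)|&\le CM^kh^{k/2}(h/t)^{1/2}&&\text{for }t>0.\label{p2}
\end{align}
\end{Proposition}
\begin{proof}
We use induction on $k$. For $k=0$, where $P$ is a point, \eqref{p1} is trivial, and only \eqref{p1} is needed in the inductive step. We may assume that $P$ has interior points. If $t\le h$, the integrand vanishes outside the ball of radius $\sqrt{2h}$, and both inequalities follow.

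Let $t>h$. Put $\Psi(s):=\frac12\int_{-1}^s\psi$ and $\psi_1(s):=k\Psi(s)+s\psi(s)$. With $s=(|y|^2-t)/h$, the vector field $\frac ht\Psi(s)\,y$ has compact support and divergence $\psi(s)+\frac ht\psi_1(s)$. Hence
\begin{equation}\label{rec}
J_P(\psi;t,h)=\frac ht\sum_Q\eta_Q\,J_Q(\Psi;t-\eta_Q^2,h)-\frac ht\,J_P(\psi_1;t,h).
\end{equation}
Here $Q$ runs through the facets of $P$, the number $\eta_Q$ is the signed distance from $0$ to the hyperplane of $Q$, and the foot of the perpendicular serves as the origin of this hyperplane. Only facets with $\eta_Q^2\le2t$ contribute. By the induction hypothesis, the first term in \eqref{rec} has modulus at most
$$
C\,\frac ht\,M\sqrt t\;M^{k-1}h^{(k-1)/2}=CM^kh^{k/2}(h/t)^{1/2}.
$$
Now apply \eqref{rec} to $\psi_1$, and so on, $k$ times in all. Each step costs one vanishing moment. Since $k^2-k\ge(k-1)^2$, the induction hypothesis applies to all facet terms, and they obey the same bound. What remains is $(h/t)^k$ times the integral of a bounded function over a subset of the shell $\{\,||y|^2-t|\le h\}$, whose volume is at most $Cht^{k/2-1}$. This remainder is at most $Ch^{k/2}(h/t)^{k/2+1}$. We obtain \eqref{p2}, and with it \eqref{p1}.
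\end{proof}

For a compact set $A\subset\R^d$ write $f_A:=d_A^2$. For $\varphi\in C_c^\infty(0,\infty)$, let $\tilde\varphi(u):=d\cdot\varphi(u)+2u\varphi'(u)$ and
\begin{equation}\label{defI}
I_A(\varphi):=\int_{\R^d}\tilde\varphi(f_A(x))\,dx=-\int_0^\infty\tilde\varphi\,'(u)\,V_A(\sqrt u)\,du .
\end{equation}
Suppose that $A$ is finite. For a pair $e=\{p,q\}\subset A$, let $m_e$ be its midpoint, $w_e:=|p-q|/2$, and let $P_e$ be the set of those $x$ for which both $p$ and $q$ are nearest points in $A$. This is a polyhedron, possibly empty, in the bisecting hyperplane, and $f_A(x)=w_e^2+|x-m_e|^2$ on it. The following identity is a form of the formula for the derivative of the volume of a union of balls, cf.\ Csik\'os \cite{Cs}.

\begin{Proposition}\label{walls}
If $A$ is finite, then
$$
I_A(\varphi)=\sum_e2w_e\int_{P_e}\varphi\big(w_e^2+|x-m_e|^2\big)\,\Ha^{d-1}(dx).
$$
\end{Proposition}
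\begin{proof}
On the Voronoi cell of $p\in A$, the field $\varphi(|x-p|^2)(x-p)$ has divergence $\tilde\varphi(f_A)$. Its outer normal component on a facet $P_e$ is $w_e\varphi(f_A)$. Sum over the cells; each facet occurs twice.
\end{proof}

\section{Non-resonant rotations}\label{sec:rot}

We call $U$ \emph{Diophantine} if for every $\eps>0$ there is $c>0$ such that, for all $L$, each determinant
\begin{equation}\label{det}
\det\big(\lambda_a^{k_j}\big)_{a,j=1}^d,\qquad k_1,\dots,k_d\in\{0,\dots,L\},
\end{equation}
either vanishes or has modulus at least $ce^{-\eps L}$. We shall use three published results.

\begin{enumerate}
\item[(E)] (Evertse \cite[Theorem 2]{Ev}) Fix a number field in $\mathbb C$, a finite set $S$ of its places containing the infinite ones, $s\in\mathbb N$ and $\eta>0$. There is $c>0$ such that
$$|x_1+\dots+x_s|\ge c\,\|x\|^{-\eta}\max_i|x_i|$$
whenever the $x_i$ are algebraic integers and $S$-units and no nonempty subsum vanishes. Here $\|x\|$ is the largest modulus of a conjugate of one of the $x_i$.
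\item[(N)] (Nazarov \cite{Naz}) Let $p(z)=\sum_{j=1}^sc_jz^{m_j}$ with distinct integers $m_j$, and let $E$ be a subset of the unit circle of normalized measure $\mu>0$. Then $\sum_j|c_j|\le(C/\mu)^{s-1}\sup_E|p|$ with an absolute constant $C$.
\item[(Z)] (Evertse, Schlickewei and Schmidt \cite[Theorem 1.2]{ESS}) If the nonzero complex numbers $\lambda_1,\dots,\lambda_d$ satisfy (R1) and the $c_a$ are not all zero, then $\sum_ac_a\lambda_a^k$ vanishes for at most $K_0$ integers $k$, where $K_0$ depends only on $d$.
\end{enumerate}

\begin{Proposition}\label{dio}
If the eigenvalues of $U$ are algebraic, then $U$ is Diophantine. For given distinct vectors $b_1,\dots,b_N$, almost every $U\in SO(d)$ is Diophantine and satisfies {\rm(R1)} and {\rm(R2)}.
\end{Proposition}
\begin{proof}
The determinant \eqref{det} is a sum of $s=d!$ signed monomials in the $\lambda_a$, each of modulus one. Let the $\lambda_a$ be algebraic with common denominator $q\in\mathbb N$, and suppose that the sum is not zero. Delete vanishing subsums until none is left, and multiply by $q^{dL}$. The remaining terms are integral $S$-units for a fixed $S$. They have modulus $q^{dL}$, and their conjugates are bounded by $e^{CL}$. So (E) with $\eta=\eps/C$ proves the first assertion.

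The eigenvalues of $U\in SO(d)$ are $z_1^{\pm1},\dots,z_g^{\pm1}$, $g=\lfloor d/2\rfloor$, together with $1$ if $d$ is odd. By Weyl's integration formula, a property of these eigenvalues holds for almost every $U$ if it holds for almost every $z$ in the $g$-torus. This applies to (R1). Further, \eqref{det} is a Laurent polynomial $p(z)$ with integer coefficients and at most $s$ terms. If $p\not\equiv0$, then for $0<\delta<1$ the set $\{|p|<\delta^g\}$ has measure at most $Cg\,\delta^{1/s}$. This follows by induction on $g$: regard $p$ as a Laurent polynomial in $z_1$, apply the induction hypothesis to one nonzero coefficient, and use (N) and Fubini's theorem. There are at most $(L+1)^d$ determinants with largest exponent $L$. Taking $\delta=L^{-(d+2)s}$, we infer from the Borel--Cantelli lemma that almost every $U$ is Diophantine.

Finally, for $v\ne0$, the function $\det(v,Uv,\dots,U^{d-1}v)$ is real analytic and not identically zero on the connected group $SO(d)$. This gives (R2).
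\end{proof}

\begin{Proposition}\label{ties}
Let the system be non-resonant and $U$ Diophantine. There is $K\in\mathbb N$ with the following property. For every $\eps>0$, all sufficiently large $m$, and every unit vector $\xi$, at most $K$ indices $k\in\{0,\dots,m-1\}$ satisfy
$$
\min_{i\ne j}|\langle\xi,U^k(b_i-b_j)\rangle|\le e^{-\eps m}.
$$
\end{Proposition}
\begin{proof}
Fix $v=b_i-b_j$. By (R2), all coordinates $v_a$ of $v$ in a unitary eigenbasis of $U$ are nonzero. By (Z), a hyperplane through $0$ therefore contains $U^kv$ for at most $K_0$ values of $k$. So among any $K_0+1$ indices below $m$ there are $k_1,\dots,k_d$ for which the vectors $U^{k_j}v$ are linearly independent. The modulus of their determinant is $\prod_a|v_a|$ times that of \eqref{det}, hence at least $ce^{-\eps m/2}$. If all these vectors had a component of size at most $e^{-\eps m}$ in the direction $\xi$, the determinant would be at most $Ce^{-\eps m}$. This is impossible for large $m$. Thus $K=N^2K_0$ will do.
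\end{proof}

We now approximate $X_n$ by the finite set
$$
A=A_{n,L}:=\bigcup_{a\in T_n}\big(F^{(L)}+a\big)\subset X_n .
$$
Fix $r_0>0$. A point of $A$ is \emph{visible} if it is a nearest point of some $x$ with $d_A(x)\ge r_0/2$. Extreme points of sets such as $F$ can be determined digit by digit, cf.\ Strichartz and Wang \cite{SW}. The next proof uses an approximate version of this idea. In what follows, constants and the meaning of ``large $L$'' never depend on $n$, and they are uniform for $r_0$ in compact subsets of $(0,\infty)$.

\begin{Proposition}\label{count}
Let the system be non-resonant and $U$ Diophantine, and let $\sigma>0$. There is $\eps\in(0,\sigma)$ such that, for all large $L$ and with $\delta:=\rho^{\lceil\eps L\rceil}$, the following hold.
\begin{enumerate}
\item[(i)] Each set $F^{(L)}+a$ contains at most $e^{\sigma L}$ visible points.
\item[(ii)] If $r_0/2\le d_A\le2r_0$ on a ball of radius $\delta$, then at most $L^\sigma$ points of $A$ are nearest to some point of this ball.
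\item[(iii)] There are at most $N^nL^\sigma$ pairs $e$ for which $P_e$ contains a point $x$ with $|x-m_e|\le\delta$ and $r_0/2\le d_A(x)\le2r_0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $p=a+\sum_{k<L}\Lambda^kb_{i_k}$ be a nearest point of $x$, where $|x-p|\ge r_0/2$. Call $\xi:=(x-p)/|x-p|$ its \emph{direction}. Replacing the digit $i_k$ by $i$ gives another point $z\in A$, so that $2\langle x-p,z-p\rangle\le|z-p|^2$. Consequently,
\begin{equation}\label{digit}
\langle\xi,U^k(b_i-b_{i_k})\rangle\le C\rho^k\qquad(k<L,\ 1\le i\le N).
\end{equation}

Fix $C_1\ge1$ and $\eps\in(0,1/4)$. We claim that there is $m_*\ge1/\eps$ such that, for $m_*\le m\le L$ and $m':=\lceil\eps m\rceil$, the following is true.
\begin{enumerate}
\item[$(*)$] If $\xi$ is confined to the $C_1\rho^{m'}$-neighbourhood of a unit vector $\xi_0$, then the string of digits $(i_k)_{m'\le k<m}$ takes at most $N^K$ values.
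\end{enumerate}
Indeed, for these $k$ and large $m$, \eqref{digit} gives
$$
\langle\xi_0,U^k(b_i-b_{i_k})\rangle\le C\rho^{m'}\le\rho^{\eps m/2}.
$$
By Proposition~\ref{ties}, apart from at most $K$ indices $k$ determined by $\xi_0$, the left side has modulus greater than $\rho^{\eps m/2}$ for all $i\ne i_k$, and is therefore negative. Then $i_k$ is the unique maximizer of $i\mapsto\langle\xi_0,U^kb_i\rangle$. This proves $(*)$.

Put $m_0:=L$ and $m_{s+1}:=\lceil\eps m_s\rceil$, and stop at the first index $s_*$ with $m_{s_*}<m_*$. Then $\delta=\rho^{m_1}$ and
$$
s_*\le1+\frac{\log L}{\log(1/(2\eps))}.
$$

(i) Cover the unit sphere by $C\delta^{1-d}$ balls of radius $\delta$. Choosing one of them and the first $m_1$ digits leaves at most $N^K$ points, by $(*)$. The total is at most $C\delta^{1-d}N^{m_1+K}$. This is less than $e^{\sigma L}$ if $\eps$ is small and $L$ is large.

(ii) By bounded overlap, only boundedly many translates occur. Fix one of them. The first $m_{s+1}$ digits determine $p$ up to an error $C\rho^{m_{s+1}}$, and $x$ is known up to $2\delta\le2\rho^{m_{s+1}}$. Hence these digits determine the direction up to $C_1\rho^{m_{s+1}}$, for a suitable $C_1$. By $(*)$, they have at most $N^K$ extensions to $m_s$ digits. Applying this for $s=s_*-1,\dots,0$, we find at most $CN^{m_*+Ks_*}$ points. This is less than $L^\sigma$ if $\eps$ is small and $L$ is large.

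(iii) There are at most $CN^n$ choices for the translates containing the two points $p,q$ of $e$. The first $m_{s+1}$ digits of both points determine $m_e$, hence $x$, and hence both directions, up to $C_1\rho^{m_{s+1}}$. As in (ii), each choice of translates gives at most $N^{2m_*+2Ks_*}$ pairs, and the assertion follows.
\end{proof}

\section{Smoothness and Minkowski measurability}\label{sec:main}

Throughout this section the system is non-resonant and $U$ is Diophantine. Let $G$ be the function of Proposition~\ref{limit}, put $g(u):=G(\sqrt u)$, and consider the distribution
$$
H:=d\cdot g-2u\,g'\qquad\text{on }(0,\infty).
$$
Given $r_0>0$ and $\psi\in\sT_{d^2}$, write $u_0:=r_0^2$ and $\varphi_h(u):=\psi((u-u_0)/h)$. By \eqref{defI} and dominated convergence,
\begin{equation}\label{Ilim}
I(h):=\lim_{n\to\infty}N^{-n}I_{X_n}(\varphi_h)=-\langle H,\varphi_h'\rangle .
\end{equation}

Set $\beta:=1/(d+4)$. We shall always couple $h$ and $L$ by
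\begin{equation}\label{range}
\rho^{2\beta L}\le h\le\rho^{\beta L},
\end{equation}
so that $\rho^L\le h^{(d+4)/2}$. Let $A=A_{n,L}$. The function $\tilde\varphi_h$ has Lipschitz constant at most $Ch^{-2}$. On $(X_n)_{2r_0}$, a set of volume at most $CN^n$, we have $0\le f_A-f_{X_n}\le C\rho^L$. Outside this set both $\tilde\varphi_h(f_A)$ and $\tilde\varphi_h(f_{X_n})$ vanish. Therefore
\begin{equation}\label{approx}
|I_{X_n}(\varphi_h)-I_A(\varphi_h)|\le CN^nh^{d/2}.
\end{equation}
Take $m_e$ as the origin of the hyperplane bisecting $e$. Then Proposition~\ref{walls} reads
\begin{equation}\label{sum}
I_A(\varphi_h)=\sum_e2w_eJ_e(h),\qquad J_e(h):=J_{P_e}(\psi;t_e,h),\quad t_e:=u_0-w_e^2 .
\end{equation}
Call $e$ \emph{active} if $|f_A-u_0|<h$ at some point of $P_e$. Only active pairs contribute to \eqref{sum}, and they satisfy $w_e\le2r_0$.

\begin{Proposition}\label{crude}
Let $\sigma>0$ and let $L$ be large. There are at most $CN^ne^{2\sigma L}$ active pairs. For each of them
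$$
|J_e(h)|\le Ce^{(d-1)\sigma L}h^{(d-1)/2},
$$
and if $t_e>0$, the right side may be multiplied by $(h/t_e)^{1/2}$.
\end{Proposition}
\begin{proof}
Both points of an active pair are visible. So the first assertion follows from Proposition~\ref{count}(i) and bounded overlap.

Fix $L_0$ such that $F^{(L_0)}$ is $r_0/4$-dense in $F$. Let $A^*\subset A$ consist of $A_{n,L_0}$ and the visible points. Let $e=\{p,q\}$, and let $x$ be a point of the bisecting hyperplane with $||x-p|^2-u_0|<h$. We claim that $x\in P_e$ if no point of $A^*$ is closer to $x$ than $p$. Indeed, $d_A(x)<r_0/2$ would give a point of $A_{n,L_0}$ at distance less than $3r_0/4<|x-p|$ from $x$. So $d_A(x)\ge r_0/2$, the nearest points of $x$ lie in $A^*$, and the claim follows.

Only points of $A^*$ within distance $4r_0$ of $p$ can be closer to $x$ than $p$, and there are at most $Ce^{\sigma L}$ such points. Thus, on the support of the integrand of $J_e(h)$, the set $P_e$ agrees with an intersection of at most $Ce^{\sigma L}$ half-spaces. Now apply Proposition~\ref{poly} with $k=d-1$.
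\end{proof}

The next statement isolates the contribution of a bottleneck.

\begin{Proposition}\label{birth}
Let $p_0,q_0$ be a bottleneck and $r_0:=|p_0-q_0|/2$. Suppose that $\psi\ge0$ on $[0,1]$ and $\psi\ge1$ on $[0,1/2]$. There is $c_0>0$ such that, for all large $L$,
$$
\sum_{e:\ t_e\le0}2w_eJ_e(h)\ge c_0N^nh^{(d-1)/2}.
$$
\end{Proposition}
\begin{proof}
Let $x_0$ be the midpoint of $[p_0,q_0]$ and $\nu:=(q_0-p_0)/(2r_0)$. By (B2), there are compact neighbourhoods $Y$ of $p_0$ and $Z$ of $q_0$ in $F$ at distance $2r_0$ from each other. By (B1) and compactness, there is $\eta\in(0,r_0)$ such that the closed ball $B'$ with centre $x_0$ and radius $r_0+2\eta$ lies in $O$ and meets $F$ only within $Y\cup Z$.

Fix $a\in T_n$, and $y\perp\nu$ with $|y|^2\le h/4$. Consider the points $x=a+x_0+y+s\nu$, $|s|\le\eta$. The set $A$ contains points within $C\rho^L=o(h)$ of $p_0+a$ and $q_0+a$. Hence, for large $L$,
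\begin{equation}\label{upper}
f_A(x)\le(r_0-|s|)^2+h/2 .
\end{equation}
So the nearest points of $x$ lie in $B'+a$, and by \eqref{copy} they belong to $(Y\cup Z)+a$. For $s=\eta$, every point of $Y+a$ is at distance at least
$$
2r_0-|x-a-q_0|\ge r_0+\eta-|y|
$$
from $x$. By \eqref{upper}, all nearest points then lie in $Z+a$. In the same way, they lie in $Y+a$ for $s=-\eta$. By connectedness, for some $s$ the point $x$ has nearest points in both sets. Then $x\in P_e$ for a pair $e$ with $w_e\ge r_0$, that is, $t_e\le0$, and $u_0\le f_A(x)\le u_0+h/2$.

As $y$ varies, these points $x$ project onto a $(d-1)$-dimensional ball of radius $\sqrt h/2$. So the part of $(O+a)\cap\bigcup_{t_e\le0}P_e$ on which $u_0\le f_A\le u_0+h/2$ has $\Ha^{d-1}$-measure at least $ch^{(d-1)/2}$. The integrands in the sum are at least $1$ there, and they are nonnegative everywhere. Since the $N^n$ sets $O+a$ are disjoint, the assertion follows.
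\end{proof}

\begin{Theorem}\label{smooth}
Let \eqref{ifs} satisfy the OSC and be non-resonant, with $U$ Diophantine.
\begin{enumerate}
\item[(a)] The function $G$ is of class $C^k$ for every integer $k<(d+1)/2$.
\item[(b)] If $F$ has a bottleneck $p_0,q_0$ and $k\ge(d+1)/2$, then $G$ is not of class $C^k$ in any neighbourhood of $r_0=|p_0-q_0|/2$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) For small $h$ choose $L$ according to \eqref{range}. Since $\sigma$ is arbitrary in Proposition~\ref{crude}, the relations \eqref{Ilim}, \eqref{approx} and \eqref{sum} give
\begin{equation}\label{Iupper}
|I(h)|\le Ch^{(d-1)/2-\eta}
\end{equation}
for each $\eta>0$ and each $\psi\in\sT_{d^2}$, locally uniformly in $u_0$.

Choose $\phi\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,d^2$. The smooth functions $H_h(u):=h^{-1}\langle H,\phi((\cdot-u)/h)\rangle$ converge to $H$ as distributions when $h\to0$. The function $\chi(s):=2\phi(2s)-\phi(s)$ lies in $\sT_{d^2+1}$. So each derivative $\chi^{(i)}$, $i\ge0$, equals $\psi'$ for some $\psi\in\sT_{d^2}$. With this $\psi$,
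$$
\big|(H_{h/2}-H_h)^{(i)}(u_0)\big|=h^{-i}|I(h)|\le Ch^{(d-1)/2-i-\eta}.
$$
Summing over $h=2^{-\ell}$ shows that $H\in C^i$ for $0\le i<(d-1)/2$. Since $g$ is monotone and $2ug'=d\cdot g-H$, it follows that $g\in C^{i+1}$. This proves (a).

(b) Choose $\psi\in\sT_{d^2}$ with $\psi\ge0$ on $[-1/2,1]$ and $\psi\ge1$ on $[0,1/2]$. This is possible, because finitely many moments can be corrected by a function supported in $(-1,-1/2)$. Fix $\sigma>0$ so small that
\begin{equation}\label{sigma}
d\sigma<1\qquad\text{and}\qquad e^{(d+1)\sigma}\rho^{\beta/2-\sigma}<1 .
\end{equation}
Let $\eps$ and $\delta$ be as in Proposition~\ref{count}. As $\eps<\sigma<\beta/2$, we have $h\le\delta^2/2$ for large $L$. We divide the active pairs in \eqref{sum} into three classes.

\emph{Pairs with $t_e\le h/2$.} Here the argument of $\psi$ in $J_e(h)$ is at least $-1/2$, so $J_e(h)\ge0$. By Proposition~\ref{birth}, these pairs contribute at least $c_0N^nh^{(d-1)/2}$.

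\emph{Pairs with $t_e>\delta^2/2$.} Here $(h/t_e)^{1/2}\le C\rho^{(\beta/2-\sigma)L}$. By Proposition~\ref{crude}, their total contribution has modulus at most
$$
CN^nh^{(d-1)/2}\big(e^{(d+1)\sigma}\rho^{\beta/2-\sigma}\big)^L .
$$

\emph{Pairs with $h/2<t_e\le\delta^2/2$.} Since $t_e+h\le\delta^2$, the integrand of $J_e(h)$ is supported in the closed ball $B_e$ with centre $m_e$ and radius $\delta$. As $e$ is active, it belongs to the set $\mathcal E$ of pairs counted in Proposition~\ref{count}(iii), and $r_0/2\le d_A\le2r_0$ on $B_e$ for large $L$. Within $B_e$, the set $P_e$ is cut out by those points of $A$ which are nearest to some point of $B_e$. By Proposition~\ref{count}(ii) and \eqref{p2},
$$
|J_e(h)|\le CL^{(d-1)\sigma}h^{(d-1)/2}(h/t_e)^{1/2}.
$$

For a single value of $h$, the third class might outweigh the first. We therefore keep $L$ fixed and average over the set $\mathcal D_L$ of all $h=2^{-\ell}$, $\ell\in\mathbb N$, satisfying \eqref{range}. It has at least $cL$ elements. Neither $\mathcal E$ nor the numbers $t_e$ depend on $h$, and for every $t>0$
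$$
\sum_{h\in\mathcal D_L,\ h<2t}(h/t)^{1/2}\le C .
$$
As $\#\mathcal E\le N^nL^\sigma$, the three estimates and \eqref{approx} yield
$$
\frac1{\#\mathcal D_L}\sum_{h\in\mathcal D_L}\frac{I_{X_n}(\varphi_h)}{N^nh^{(d-1)/2}}
\ge c_0-C\big(e^{(d+1)\sigma}\rho^{\beta/2-\sigma}\big)^L-CL^{d\sigma-1}-C\rho^{\beta L/2}.
$$
The right side does not depend on $n$, and by \eqref{sigma} it tends to $c_0$ as $L\to\infty$. Letting first $n\to\infty$ and then $L\to\infty$, we conclude that
\begin{equation}\label{lower}
\limsup_{h\to0}h^{-(d-1)/2}I(h)\ge c_0>0 .
\end{equation}

Suppose now that $G$ is of class $C^k$ near $r_0$, where we may take $k=\lceil(d+1)/2\rceil$. Then $H$ is of class $C^{k-1}$ near $u_0$, and
$$
I(h)=-\int H(u_0+hs)\,\psi'(s)\,ds .
$$
The moments of $\psi'$ up to order $k-1$ vanish. So Taylor's formula gives $I(h)=o(h^{k-1})$. As $k-1\ge(d-1)/2$, this contradicts \eqref{lower}.
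\end{proof}

\begin{Theorem}\label{main}
Let $d\ge2$, and let $F$ be the attractor of a system \eqref{ifs} with the OSC. Assume that $F$ is totally disconnected or, more generally, has a bottleneck. If the system is non-resonant and $U$ is Diophantine, then $F$ is neither Minkowski measurable nor S-measurable. In particular, this conclusion holds
\begin{enumerate}
\item[(i)] whenever the system is non-resonant and $U$ has algebraic eigenvalues;
\item[(ii)] whenever $U$ belongs to a certain set of full Haar measure in $SO(d)$, which depends on $b_1,\dots,b_N$ but not on $\rho$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Proposition~\ref{totdisc} and Theorem~\ref{smooth}(b), the function $G$ is not smooth. So $F$ is not Minkowski measurable, by Proposition~\ref{limit}, and not S-measurable, by \cite[Theorem 2.4]{RW}. The cases (i) and (ii) follow from Proposition~\ref{dio}.
\end{proof}

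\begin{Remark}
Theorem~\ref{smooth}(b) says more than that the periodic function $x\mapsto e^{(D-d)x}G(e^x)$ is non-constant. It shows that infinitely many of its Fourier coefficients are nonzero. No assumption that $D$ is a non-integer was needed.
\end{Remark}

\begin{Remark}
Let the $b_i$ form a maximal $3\rho$-separated subset of the ball $B(0,1-\rho)$, with $\rho$ small. For every $U$, the maps \eqref{ifs} send the closed unit ball to disjoint balls inside it, so the system is strongly separated. Since $N\ge c\rho^{-d}$, we have $D\to d$ as $\rho\to0$. Thus Theorem~\ref{main}(ii) applies in the range $d-1<D<d$, for every $d\ge2$.

For explicit examples, suppose that $\Lambda^{-1}$ maps a lattice $\Gamma\subset\R^d$ into itself, that all its positive powers have characteristic polynomials irreducible over $\mathbb Q$, and that the $b_i$ are distinct points of $\Gamma$. Then (R1) and (R2) hold and $U$ has algebraic eigenvalues. So Theorem~\ref{main}(i) covers every such digit set for which the OSC holds and $F$ has a bottleneck.
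\end{Remark}

The bottleneck enters only through Proposition~\ref{birth}. It supplies a singularity of the lowest possible order, and singularities of this order all have the same sign. Without it one would have to work with higher orders, where both signs occur. We leave this open.

\begin{question}
Does Theorem~\ref{main} remain true for $D<d$ without the assumption that $F$ has a bottleneck?
\end{question}

\end{document}
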